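\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\FF}{\mathfrak F}
\newcommand{\GG}{\mathfrak G}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\mx}[2]{\big\|#2\big\|_{L_{#1}(\N;\ell_\infty)}}

\begin{document}
\title[A short proof for noncommutative polynomial averages]
{A short proof of the noncommutative maximal inequality for polynomial ergodic averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong, Li, Ricard and Wang proved that the averages of a trace-preserving
automorphism along an integer polynomial satisfy a strong maximal
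inequality, and converge bilaterally almost uniformly, on noncommutative
$L_p$-spaces for all $1<p<\infty$. We give a short proof of this theorem.
Apart from basic properties of these spaces, it uses only Weyl's inequality
and the maximal ergodic and Marcinkiewicz theorems of Junge and Xu.

The main step is a bisection of the set of scales, governed by an elementary
trace inequality for two positive operators. Applied to orthogonal
projections, it replaces the Stein extrapolation, the M\"obius inversion and
the multilinear Doob inequality of the original proof. Transference, sampling
and oscillation inequalities are not needed either.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

Individual ergodic theory on von Neumann algebras goes back to Lance
\cite{La} and Yeadon \cite{Ye}. Its $L_p$-theory is due to Junge and Xu
\cite{JX}, who proved the strong maximal ergodic inequality in the
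vector-valued spaces of Pisier \cite{Pi} and Junge \cite{Ju}. For
measure-preserving transformations, Bourgain \cite{Bo881,Bo882,Bo89} showed
that consecutive times can be replaced by the values of a polynomial.
Chen, Hong and Wang \cite{CHW} carried his maximal inequality over to von
Neumann algebras for monomials and $p>(1+\sqrt5)/2$. Hong and Wang \cite{HW}
then treated the primes and found a way to prove convergence. The polynomial
case was settled in full by Hong, Li, Ricard and Wang \cite{HLRW}. Our aim is
to give a much shorter proof of their theorem.

Throughout, $\tau$ is a normal faithful semifinite trace on a von Neumann
algebra $\N$, and $\gamma$ is a $*$-automorphism of $\N$ with
$\tau\circ\gamma=\tau$. We fix a polynomial $P(n)=\sum_{i=1}^d b_in^i$ with
integer coefficients and $b_d>0$, and write
\[
 A_Nf:=\frac1N\sum_{n=1}^N\gamma^{P(n)}(f),\qquad N\geq1.
\]

\begin{theorem}[{\cite[Theorem~1.1]{HLRW}}]\label{thm:main}
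For $1<p<\infty$ and $f\in L_p(\N)$,
\begin{equation}\label{eq:main}
 \mx{p}{(A_Nf)_{N\geq1}}\lesssim_{p,P}\|f\|_p,
\end{equation}
and $(A_Nf)_N$ converges bilaterally almost uniformly to an element of
$L_p(\N)$.
\end{theorem}

As in \cite{Bo89,HLRW}, the central step is an estimate for finitely many
dyadic scales with a slowly growing constant. We need it only in a dual form.
A \emph{test sequence} is a sequence $(g_k)_{k\geq0}$ of pairwise orthogonal
projections of finite trace, only finitely many of which are nonzero. Its
\emph{mass} is $t=\sum_k\tau(g_k)$.

\begin{proposition}\label{prop:local}
Let $r\geq4$ be a power of two and let $n\geq2$. For every test sequence of
mass $t$,
\begin{equation}\label{eq:local}
 \Big\|\sum_{k=0}^nA_{2^k}g_k\Big\|_r\lesssim_{r,P}(\log n)^{r+1}\,t^{1/r}.
\end{equation}
\end{proposition}

The proof of Theorem~\ref{thm:main} departs from \cite{HLRW} in three ways.

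i) In \cite{HLRW}, the localized inequality is first proved from $L_p$ to
$L_1$ over a finite group. It is then upgraded by a noncommutative form of
Stein's extrapolation theorem \cite[Theorem~3.1]{HLRW}. We keep track of the
mass $t$ instead. The estimates then have the homogeneity of a weak type
inequality, and Cuculescu's construction \cite{Cu} turns them into one. The
whole argument takes place in $\N$.

ii) In \cite[Section~4]{HLRW}, the $r$th moment is expanded over all tuples of
scales and estimated by M\"obius inversion and a multilinear Doob inequality.
We only divide the scales into a lower and an upper half, with sums $X$ and
$Y$. By Lemma~\ref{lem:trace}, the defect
$\|X+Y\|_r^r-\|X\|_r^r-\|Y\|_r^r$ is controlled by the single nonnegative
number $\tau(XY^{r-1})$. This is exactly the quantity to which Bourgain's
Fourier-analytic argument applies. Repeating the bisection costs a power of
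$\log n$. This step is the main new point of the paper.

iii) The large scales are treated in \cite[Section~6]{HLRW} by a sampling
principle and a comparison of two major-arc decompositions, one of which
relies on Weil's estimate. Convergence comes from an oscillation inequality
of \cite{HW}. We use one approximation of $A_N$ throughout
(Lemma~\ref{lem:approx}). It has no cutoff functions, and any power saving
in Weyl's inequality suffices. The resulting $L_2$-estimate
(Lemma~\ref{lem:tail}) also gives convergence.

Several ingredients come from earlier work. The plan of combining a localized
estimate with positive major-arc operators is Bourgain's
\cite[Section~7]{Bo89}. Lemma~\ref{lem:product} is a variant of the
$L_2$-estimate behind \cite[Lemma~7.32]{Bo89} and of
\cite[Lemma~5.1]{HLRW}. We keep their telescoping over increasing
denominators, but use approximate eigenvectors in place of Fourier supports.
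Splitting the averages according to the height $\lambda$ is an idea of
Ionescu and Wainger \cite{IW}; see also \cite{IMSW,MT}. In
Lemma~\ref{lem:multi} we follow Mirek and Trojan \cite{MT} (see also
\cite{KMT}) in treating large scales by a common denominator and the others
by an estimate of Rademacher--Menshov type. The first half of
Lemma~\ref{lem:trace} is a case of the Araki--Lieb--Thirring inequality
\cite{Ar,Ko}. Orthogonal projections are used to bound weak maximal norms in
\cite[Lemma~3.2]{HLRW}, and convergence is deduced from tails in
$L_2(\N;\ell_\infty)$ in \cite{HW}. Whatever we need from these works is
proved below. We do not recover the extrapolation theorem or the multilinear
Doob inequality of \cite{HLRW}, which have their own interest.

\medskip
\noindent\textbf{Notation.}
Implicit constants may depend on $P$ and on the parameters shown as
subscripts, but never on $(\N,\tau,\gamma)$. We put $\e(x)=\exp(2\pi ix)$ and
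$p'=p/(p-1)$. For $\xi\in\T=\mathbb R/\Z$, we write $|\xi|$ for its distance
to $0$.

\section{Preliminaries}

\subsection{Noncommutative maximal norms}

We use H\"older's inequality and the basic properties of distribution
functions freely; see \cite{FK}. For a family $(x_k)$ in $L_p(\N)$,
\[
 \mx{p}{(x_k)_k}:=\inf\Big\{\|a\|_{2p}\,\sup_k\|y_k\|_\infty\,\|b\|_{2p}:
 x_k=ay_kb\text{ for all }k\Big\}.
\]
This is a complete norm. For self-adjoint $x_k$, it equals the infimum of
$\|a\|_p$ over all $a\geq0$ such that $-a\leq x_k\leq a$ for every $k$; see
\cite[Section~2]{JX}. A family with a single member $x$ has norm $\|x\|_p$, so
the triangle inequality gives
\begin{equation}\label{eq:sum}
 \mx{p}{(x_k)_k}\leq\sum_k\|x_k\|_p.
\end{equation}
For finite linear combinations, the definition gives
\begin{equation}\label{eq:convex}
 \mx{p}{\big(\textstyle\sum_k\lambda_{ik}x_k\big)_i}
 \leq\Big(\sup_i\sum_k|\lambda_{ik}|\Big)\mx{p}{(x_k)_k}.
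\end{equation}
A sequence $(x_N)$ converges \emph{bilaterally almost uniformly} (b.a.u.) to
$x$ if, for each $\varepsilon>0$, some projection $g$ satisfies
$\tau(1-g)<\varepsilon$ and $\|g(x_N-x)g\|_\infty\to0$.

The following two results are \cite[Theorems~4.1 and~3.1]{JX}, in the cases
that we need.

\begin{theorem}[Junge--Xu]\label{thm:JX}
Let $1<p<\infty$.
\begin{enumerate}
\item[\rm(i)] For every trace-preserving automorphism $\alpha$ of $\N$,
\[
 \mx{p}{\big(\textstyle\frac1J\sum_{j=0}^{J-1}\alpha^jf\big)_{J\geq1}}
 \lesssim_p\|f\|_p.
\]
\item[\rm(ii)] Let $1\leq p_0<p$, and let $(T_N)$ be positive linear maps on
$L_{p_0}(\N)+\N$ that are contractive on $\N$. Suppose that, for all
$f\in L_{p_0}(\N)_+$ and $\lambda>0$, there is a projection $g$ with
\[
 \tau(1-g)\leq(B\|f\|_{p_0}/\lambda)^{p_0},
 \qquad g(T_Nf)g\leq\lambda\quad\text{for all }N.
\]
Then $\mx{p}{(T_Nf)_N}\lesssim_{p,p_0,B}\|f\|_p$.
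\end{enumerate}
\end{theorem}

If $T=\sum_lc_l\gamma^l$ is a finite sum with real coefficients, we put
$T^*=\sum_lc_l\gamma^{-l}$, so that $\tau(x\,Ty)=\tau((T^*x)y)$. In particular,
$A_N^*$ is the average $A_N$ formed with $\gamma^{-1}$.

\begin{lemma}\label{lem:dual}
Let $1<p<\infty$, and let $T_k$ be operators of this form such that
$\mx{p}{(T_kf)_k}\leq B\|f\|_p$ for all $f$. Then
$\|\sum_kT_k^*g_k\|_{p'}\leq Bt^{1/p'}$ for every test sequence of mass $t$.
\end{lemma}

\begin{proof}
Write $T_kf=ay_kb$ with $\|y_k\|_\infty\leq1$, and put $g=\sum_kg_k$. By the
Cauchy--Schwarz and H\"older inequalities,
\[
 \Big|\sum_k\tau(g_k\,T_kf)\Big|\leq\sum_k\|g_ka\|_2\|bg_k\|_2
 \leq\|ga\|_2\|bg\|_2\leq t^{1/p'}\|a\|_{2p}\|b\|_{2p}.
\]
Take the infimum over factorizations and the supremum over $\|f\|_p\leq1$.
\end{proof}

\subsection{Exponential sums}

Since $\gamma$ is unitary on $L_2(\N)$, it has a spectral resolution
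$\gamma=\int_\T\e(\xi)\,dE(\xi)$. A bounded Borel function $m$ on $\T$ is the
\emph{symbol} of the operator $T_m=\int m\,dE$, and
$\|T_m\|_{2\to2}\leq\sup|m|$. The symbol of $A_N$ is
\[
 m_N(\xi)=\frac1N\sum_{n=1}^N\e(P(n)\xi).
\]
For real $R\geq1$ and integer $Q\geq1$, define the subsets of $\T$
\[
 \FF_R=\{a/q:a\in\Z,\ 1\leq q\leq R\},\qquad \GG_Q=\{a/Q:a\in\Z\}.
\]
The set $\FF_R$ is $R^{-2}$-separated and has at most $R^2$ points. For
$\theta=a/q$, the sequence $\e(P(n)\theta)$ has period $q$. Its mean is
$S(\theta):=m_q(\theta)$, and
\begin{equation}\label{eq:period}
 |m_N(\theta)-S(\theta)|\leq2q/N.
\end{equation}

We use Weyl's inequality in the form of \cite[Lemma~4.4]{GT}: there is
$C=C(d)$ such that, if $0<\eta<1/2$ and a real polynomial $\varphi$ of degree
$d$ with leading coefficient $\alpha$ satisfies
$|\sum_{n=1}^N\e(\varphi(n))|\geq\eta N$, then for some integer
$1\leq q\leq\eta^{-C}$ the distance from $q\alpha$ to $\Z$ is at most
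$\eta^{-C}N^{-d}$. Apply this with $\alpha=b_d\xi$ and $\eta=(b_d/R)^{1/C}$,
and fix $\delta=\min\{1/C,1/d\}$. For all $R\geq1$ we obtain
\begin{equation}\label{eq:weyl}
 |m_N(\xi)|\lesssim R^{-\delta}
 \qquad\text{if }\operatorname{dist}(\xi,\FF_R)>RN^{-d},
\end{equation}
the case $\eta\geq1/2$ being trivial. Letting $N\to\infty$, we see that
$m_N(\xi)\to0$ for irrational $\xi$, and that
\begin{equation}\label{eq:gauss}
 |S(\theta)|\lesssim R^{-\delta}\qquad\text{for rational }\theta\notin\FF_R.
\end{equation}

\subsection{The approximating operators}

Let $\nu_N$ be the distribution of $\lfloor b_dy^d\rfloor$ when $y$ is uniform
on $[0,N]$. It is a finitely supported probability measure on
$\{0,1,2,\ldots\}$. Since $x\mapsto\min\{N,(x/b_d)^{1/d}\}$ is concave,
\begin{equation}\label{eq:nu}
 \nu_N(0)\geq\nu_N(1)\geq\cdots,\qquad
 \sum_{0\leq l<h}\nu_N(l)\leq h^{1/d}/N\quad(h\geq1).
\end{equation}
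For $\theta,\beta\in\T$, put
\[
 W_{\theta,N}=\sum_l\nu_N(l)\,\e(-l\theta)\gamma^l,\qquad
 w_N(\beta)=\sum_l\nu_N(l)\,\e(l\beta).
\]
Then $W_{\theta,N}$ is a contraction on every $L_p(\N)$, $1\leq p\leq\infty$,
with symbol $w_N(\xi-\theta)$.

By \eqref{eq:nu}, $\sum_l|\nu_N(l)-\nu_N(l-h)|\leq2|h|^{1/d}/N$ for all
$h\in\Z$. Hence $W_{\theta,N}$ produces approximate eigenvectors of $\gamma$:
\begin{equation}\label{eq:eigen}
 \big\|(\gamma^h-\e(h\theta))W_{\theta,N}x\big\|_2
 \leq2|h|^{1/d}N^{-1}\|x\|_2.
\end{equation}
For the same reason, $|1-\e(h\beta)|\,|w_N(\beta)|\leq2|h|^{1/d}/N$. The choice
$h=\lfloor1/(2|\beta|)\rfloor$ gives the first of the bounds
\begin{equation}\label{eq:w}
 |w_N(\beta)|\lesssim(N^d|\beta|)^{-1/d},\qquad
 |1-w_N(\beta)|\lesssim N^d|\beta|,
\end{equation}
and the second holds because $\nu_N$ is supported in $[0,b_dN^d]$.

Finally, let $\Theta\subset\T$ be $K^{-1}$-separated with at most $K$ points,
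and let $\theta(\xi)$ be a point of $\Theta$ nearest to $\xi$, chosen as a Borel
function of $\xi$. All other points are at distance at least $1/(2K)$ from
$\xi$, so \eqref{eq:w} gives
\begin{equation}\label{eq:sep}
 \sum_{\theta\in\Theta\setminus\{\theta(\xi)\}}|w_N(\xi-\theta)|\lesssim K^2/N.
\end{equation}

\begin{lemma}\label{lem:approx}
If $1\leq R\leq N^{1/5}$, then
\[
 \Big\|A_N-\sum_{\theta\in\FF_R}S(\theta)W_{\theta,N}\Big\|_{2\to2}
 \lesssim R^{-\delta}.
\]
\end{lemma}

\begin{proof}
Fix $\xi\in\T$, let $\theta\in\FF_R$ be nearest to $\xi$, and put
$\beta=\xi-\theta$. By \eqref{eq:sep}, the other points of $\FF_R$ contribute
$O(R^4/N)=O(R^{-1})$ to the symbol. It remains to show that
$|m_N(\xi)-S(\theta)w_N(\beta)|\lesssim R^{-\delta}$.

If $|\beta|>RN^{-d}$, both terms are $O(R^{-\delta})$, by \eqref{eq:weyl} and
\eqref{eq:w}. Suppose that $|\beta|\leq RN^{-d}$. The partial sums of
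$\e(P(n)\theta)-S(\theta)$ are at most $2R$ in modulus, and $\e(P(n)\beta)$ has
total variation $O(R)$ on $1\leq n\leq N$. Summation by parts gives
$m_N(\xi)=S(\theta)m_N(\beta)+O(R^2/N)$. Moreover,
$|P(n)-\lfloor b_dy^d\rfloor|\lesssim N^{d-1}$ for $0\leq n-1\leq y\leq n\leq N$,
so $m_N(\beta)=w_N(\beta)+O(R/N)$. Both errors are $O(R^{-\delta})$.
\end{proof}

\section{Proof of the localized estimate--Proposition~\ref{prop:local}}

The proof rests on two lemmas. The first holds for arbitrary positive
operators.

\begin{lemma}\label{lem:trace}
Let $r\geq4$ be a power of two, and let $X,Y\in L_1(\N)\cap\N$ be positive. Then
\[
 \|X+Y\|_r^r\leq\|X\|_r^r+\|Y\|_r^r
 +2^r\,\|X+Y\|_r^{r-1}\,\tau(XY^{r-1})^{1/r}.
\]
\end{lemma}

The second says that averages at two smaller scales act in almost the same way
on a product of averages at large scales.

\begin{lemma}\label{lem:product}
For each $m\geq1$ there is $c=c(m,P)>0$ with the following property. Let
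$1\leq L\leq N$ and $N_1,\ldots,N_m\geq LN$ be integers, and let
$\|x_i\|_\infty\leq1$ and $\|x_i\|_2\leq\sigma$ for $1\leq i\leq m$. Then
\[
 \big\|(A_N^*-A_L^*)\big[(A_{N_1}x_1)\cdots(A_{N_m}x_m)\big]\big\|_2
 \lesssim_mL^{-c}\sigma.
\]
\end{lemma}

We first deduce the proposition and then prove the two lemmas.

\subsection{Proof of Proposition~\ref{prop:local}}

Let $c=c(r-1,P)$ be given by Lemma~\ref{lem:product}, and set
\[
 M=\lceil(r/c)\log_2n\rceil,\qquad L=2^M,\qquad\text{so that }n^rL^{-c}\leq1.
\]
For a set $I$ of indices, write $Z_I=\sum_{k\in I}A_{2^k}g_k$ and
$t_I=\sum_{k\in I}\tau(g_k)$. Call $I$ \emph{sparse} if $I\subset[M,n]$ and
its elements are congruent modulo $M$. The indices $k<M$ contribute at most
$Mt^{1/r}$ to \eqref{eq:local}, and the others form at most $M$ sparse sets.
It therefore suffices to prove that
\begin{equation}\label{eq:sparse}
 \|Z_I\|_r^r\lesssim_r(\log n)^{r^2}t_I\qquad\text{for every sparse }I.
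\end{equation}

Let $I$ be sparse with $|I|\geq2$. Let $I_-$ consist of its
$\lceil|I|/2\rceil$ smallest elements, and let $I_+=I\setminus I_-$. Put
\[
 X=Z_{I_-},\qquad Y=Z_{I_+},\qquad B=\|Z_I\|_r.
\]
The power $Y^{r-1}$ is a sum of at most $n^{r-1}$ products of elements
$A_{2^j}g_j$ with $j\in I_+$. For $k\in I_-$ and $j\in I_+$, we have
$2^k\geq L$ and $2^j\geq L2^k$. Lemma~\ref{lem:product} with
$\sigma=t_I^{1/2}$ thus gives, for each $k\in I_-$,
\[
 \big|\tau\big((A_{2^k}g_k-A_Lg_k)Y^{r-1}\big)\big|
 \leq\|g_k\|_2\,\big\|(A_{2^k}^*-A_L^*)(Y^{r-1})\big\|_2
 \lesssim_rn^{r-1}L^{-c}\,t_I.
\]
Sum over $k\in I_-$. The element $g=\sum_{k\in I_-}g_k$ is a projection, so
$\|A_Lg\|_r\leq t_I^{1/r}$. Since $0\leq Y\leq Z_I$, we obtain
\[
 \tau(XY^{r-1})=\tau\big((A_Lg)Y^{r-1}\big)+O_r(t_I)
 \lesssim_rt_I^{1/r}B^{r-1}+t_I.
\]
Lemma~\ref{lem:trace} and Young's inequality now give, for $0<\varepsilon<1$,
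\begin{align*}
 B^r-\|X\|_r^r-\|Y\|_r^r
 &\leq C_r\big(B^{r-1/r}\,t_I^{1/r^2}+B^{r-1}\,t_I^{1/r}\big)\\
 &\leq\varepsilon B^r+C_r'\,\varepsilon^{1-r^2}t_I.
\end{align*}
In other words,
\[
 (1-\varepsilon)\|Z_I\|_r^r\leq\|Z_{I_-}\|_r^r+\|Z_{I_+}\|_r^r
 +C_r'\,\varepsilon^{1-r^2}t_I.
\]
We have $t_I=t_{I_-}+t_{I_+}$, and $\|Z_I\|_r^r\leq t_I$ when $|I|=1$. By
induction on $\ell$, every sparse $I$ with $|I|\leq2^\ell$ satisfies
\[
 \|Z_I\|_r^r\leq(1-\varepsilon)^{-\ell}
 \big(1+C_r'\,\ell\,\varepsilon^{1-r^2}\big)t_I.
\]
Take $\ell=\lceil\log_2n\rceil$ and $\varepsilon=1/(2\ell)$. Then
$(1-\varepsilon)^{-\ell}\leq2$, and \eqref{eq:sparse} follows. \qed

\subsection{The trace inequality}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
Put $B=\|X+Y\|_r$, so that $\|X\|_r,\|Y\|_r\leq B$. For an even integer
$s\geq2$, cyclicity of the trace and H\"older's inequality give
\[
 \|XY\|_s^s=\tau\big((YX^2Y)^{s/2}\big)=\tau\big((X^2Y^2)^{s/2}\big)
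 \leq\|X^2Y^2\|_{s/2}^{s/2}.
\]
Starting from $s=r/2$ and iterating until the exponent is $2$, we get
\[
 \|XY\|_{r/2}^{r/2}\leq\|X^{r/4}Y^{r/4}\|_2^2=\tau(X^{r/2}Y^{r/2}).
\]
By the Cauchy--Schwarz inequality,
\begin{align*}
 \tau(X^{r/2}Y^{r/2})
 &=\tau\big(Y^{(r-1)/2}X^{1/2}\cdot X^{(r-1)/2}Y^{1/2}\big)\\
 &\leq\tau(XY^{r-1})^{1/2}\,\tau(X^{r-1}Y)^{1/2}
 \leq\tau(XY^{r-1})^{1/2}B^{r/2}.
\end{align*}
Hence $\|XY\|_{r/2}\leq B\,\tau(XY^{r-1})^{1/r}$.

Now expand $\tau((X+Y)^r)$ into $2^r$ words. Every word other than $X^r$ and
$Y^r$ has a cyclic rotation beginning with $XY$. By H\"older's inequality,
its trace has modulus at most $\|XY\|_{r/2}B^{r-2}$.
\end{proof}

\subsection{The \texorpdfstring{$L_2$}{L2}-estimate for products}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Define $R_m=L^{1/8}$ and $R_{i-1}=R_i^{\delta/5}$ for $2\leq i\leq m$. Since
$\delta\leq1$, we have $R_1\cdots R_i\leq R_i^2$ for all $i$. Put
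\[
 y_i=A_{N_i}x_i,\qquad z_i=\sum_{\theta\in\FF_{R_i}}S(\theta)W_{\theta,N_i}x_i.
\]
Then $\|y_i\|_\infty\leq1$ and $\|z_i\|_\infty\leq R_i^2$, while
$\|y_i-z_i\|_2\lesssim R_i^{-\delta}\sigma$ by Lemma~\ref{lem:approx}. Write
\[
 y_1\cdots y_m-z_1\cdots z_m
 =\sum_{i=1}^mz_1\cdots z_{i-1}(y_i-z_i)\,y_{i+1}\cdots y_m.
\]
For $i\geq2$ we have
$(R_1\cdots R_{i-1})^2R_i^{-\delta}\leq R_{i-1}^{-1}\leq R_1^{-\delta}$.
Therefore
\begin{equation}\label{eq:tele}
 \|y_1\cdots y_m-z_1\cdots z_m\|_2\lesssim_mR_1^{-\delta}\sigma.
\end{equation}

Let $D=R_1\cdots R_m\leq L^{1/4}$. The product $z_1\cdots z_m$ is a linear
combination, with coefficients of modulus at most $1$, of at most $D^2$ elements
\[
 z=(W_{\theta_1,N_1}x_1)\cdots(W_{\theta_m,N_m}x_m),\qquad\theta_i\in\FF_{R_i}.
\]
Fix one of them, and put $\theta=\theta_1+\cdots+\theta_m\in\FF_D$. The factors
of $z$ have operator norm at most $1$, and $\|z\|_2\leq\sigma$. Since $\gamma$
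is multiplicative, \eqref{eq:eigen} applied to one factor at a time yields
\[
 \|\gamma^hz-\e(h\theta)z\|_2\leq2m\,|h|^{1/d}(LN)^{-1}\sigma.
\]
For $h=-P(n)$ with $1\leq n\leq N$, this is $O_m(\sigma/L)$. Averaging over
$n$, we find that
\[
 \big\|A_K^*z-\overline{m_K(\theta)}\,z\big\|_2\lesssim_m\sigma/L,
 \qquad K\in\{L,N\}.
\]
By \eqref{eq:period}, $|m_N(\theta)-m_L(\theta)|\leq4D/L$. Thus
$\|(A_N^*-A_L^*)z\|_2\lesssim_mD\sigma/L$, and
\[
 \|(A_N^*-A_L^*)(z_1\cdots z_m)\|_2\lesssim_mD^3\sigma/L\leq L^{-1/4}\sigma.
\]
Since $R_1$ is a fixed positive power of $L$, this and \eqref{eq:tele} prove
the lemma.
\end{proof}

\section{Maximal estimates for the major-arc approximations}

In this section $R\geq2$ is an integer and $Q=R!$, so that $\FF_R\subset\GG_Q$.
We compare $A_N$ with
\[
 M_{R,N}=\sum_{\theta\in\GG_Q}S(\theta)W_{\theta,N}.
\]

\subsection{\texorpdfstring{$L_p$}{Lp}-estimates}

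For $u\in\Z$, orthogonality of characters gives
\[
 V_N^u:=\sum_{\theta\in\GG_Q}\e(u\theta)W_{\theta,N}
 =Q\sum_{l\equiv u\ (\mathrm{mod}\ Q)}\nu_N(l)\gamma^l,
 \qquad M_{R,N}=\frac1Q\sum_{n=1}^QV_N^{P(n)}.
\]
In particular, $M_{R,N}$ is a combination of powers of $\gamma$ with
nonnegative coefficients.

\begin{lemma}\label{lem:positive}
For $1<p<\infty$, uniformly in $R$ and $u$,
\[
 \mx{p}{(V_N^uf)_{N\geq Q}}\lesssim_p\|f\|_p,\qquad
 \mx{p}{(M_{R,N}f)_{N\geq Q}}\lesssim_p\|f\|_p.
\]
\end{lemma}

\begin{proof}
We may assume that $0\leq u<Q$. Then
$V_N^u=\sum_{j\geq0}\lambda_j\gamma^{Qj}\gamma^u$ with
$\lambda_j=Q\nu_N(u+jQ)$. By \eqref{eq:nu}, these weights are nonincreasing and
$\sum_j\lambda_j\leq Q\nu_N(0)+1\leq2$. Summation by parts gives
\[
 V_N^uf=\sum_{J\geq1}J(\lambda_{J-1}-\lambda_J)\cdot
 \frac1J\sum_{j=0}^{J-1}\gamma^{Qj}(\gamma^uf),
\]
with nonnegative coefficients whose sum is $\sum_j\lambda_j$. The first bound
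follows from \eqref{eq:convex} and Theorem~\ref{thm:JX}(i) for
$\alpha=\gamma^Q$. The second follows from the first by averaging.
\end{proof}

\subsection{\texorpdfstring{$L_2$}{L2}-estimates}

Fix $1<\rho\leq2$, and let $\D_\rho=\{\lfloor\rho^k\rfloor:k\geq0\}$. The
estimate needed for the main theorem is the following.

\begin{lemma}\label{lem:tail}
For every $f\in L_2(\N)$,
\[
 \mx{2}{(A_Nf-M_{R,N}f)_{N\in\D_\rho,\,N\geq(2Q)^5}}
 \lesssim_\rho R^{-\delta/2}\|f\|_2.
\]
\end{lemma}

It follows from a logarithmic bound for rational frequencies, which we prove
afterwards.

\begin{lemma}\label{lem:multi}
Let $H_N=\sum_{\theta\in\FF_R}c_\theta W_{\theta,N}$, where $|c_\theta|\leq1$. Then
\[
 \mx{2}{(H_Nf)_{N\in\D_\rho,\,N\geq R^5}}\lesssim_\rho(\log R)\|f\|_2.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
For $j\geq1$, put $\Theta_j=\FF_{2^j}\setminus(\FF_{2^{j-1}}\cup\GG_Q)$. This
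set is empty if $2^j\leq R$, and $|S(\theta)|\lesssim2^{-\delta j}$ on it by
\eqref{eq:gauss}. Given $N\geq(2Q)^5$, apply Lemma~\ref{lem:approx} with the
largest power of two not exceeding $N^{1/5}$. This power is at least
$N^{1/5}/2\geq Q$, so all points of $\GG_Q$ occur in the approximation. Hence
\[
 A_N-M_{R,N}=\sum_{j:\,2^j>R}\one_{\{N\geq2^{5j}\}}
 \sum_{\theta\in\Theta_j}S(\theta)W_{\theta,N}+\mathcal E_N,
 \qquad\|\mathcal E_N\|_{2\to2}\lesssim N^{-\delta/5}.
\]
Apply Lemma~\ref{lem:multi}, with $2^j$ in place of $R$, to the $j$th term, and
apply \eqref{eq:sum} to the errors. The maximal norm is then at most a constant
depending on $\rho$ times
\[
 \Big(\sum_{2^j>R}j2^{-\delta j}+Q^{-\delta}\Big)\|f\|_2
 \lesssim R^{-\delta/2}\|f\|_2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:multi}]
We treat two ranges of $N\in\D_\rho$ separately.

\emph{Step 1: $N\geq Q^2$.}
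Set $c_\theta=0$ on $\GG_Q\setminus\FF_R$. Let $\theta(\xi)$ be the point of
$\GG_Q$ nearest to $\xi$, and put $c(\xi)=c_{\theta(\xi)}$. By \eqref{eq:sep},
the symbol of $H_N$ is
\[
 c(\xi)\sum_{\theta\in\GG_Q}w_N(\xi-\theta)+O(Q^2/N).
\]
Thus $\|H_N-V_N^0T_c\|_{2\to2}\lesssim Q^2/N$, and these errors sum to
$O_\rho(1)$. Since $\|T_cf\|_2\leq\|f\|_2$, Lemma~\ref{lem:positive} and
\eqref{eq:sum} bound the maximal norm over this range by $O_\rho(\|f\|_2)$.

\emph{Step 2: $R^5\leq N<Q^2$.}
If this range is nonempty, list it as $N_1<\cdots<N_n$, where
$n\lesssim_\rho\log Q\leq R^2$. Now let $\theta(\xi)$ be the point of $\FF_R$
nearest to $\xi$. By \eqref{eq:sep}, the symbol of $H_{N_k}$ is
\[
 u_k(\xi)+O(R^4/N_k),\qquad
 u_k(\xi):=c_{\theta(\xi)}\,w_{N_k}(\xi-\theta(\xi)),
\]
and again the errors sum to $O_\rho(1)$. By \eqref{eq:w},
\[
 \sum_{N\in\D_\rho}\big|w_N(\beta)-\one_{\{N^d|\beta|\leq1\}}\big|\lesssim_\rho1
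 \qquad(\beta\in\T).
\]
Hence $k\mapsto u_k(\xi)$ has total variation $O_\rho(1)$, uniformly in $\xi$.
Expand this sequence in characters of $\Z/n\Z$:
\[
 u_k=\sum_{j=0}^{n-1}\e(jk/n)\,v_j,\qquad
 v_j=\frac1n\sum_{k=1}^n\e(-jk/n)\,u_k.
\]
Then $|v_0|\leq1$, and summation by parts gives
$|v_j|\lesssim_\rho1/\min\{j,n-j\}$ for $1\leq j<n$. For each fixed $j$, the
family $(\e(jk/n)T_{v_j}f)_k$ has maximal norm at most $\|T_{v_j}f\|_2$, by
\eqref{eq:convex}. Therefore
\[
 \mx{2}{(T_{u_k}f)_{k}}\leq\sum_{j=0}^{n-1}\|T_{v_j}f\|_2
 \lesssim_\rho\log(n+1)\|f\|_2\lesssim_\rho(\log R)\|f\|_2.\qedhere
\]
\end{proof}

\section{Proof of the main result--Theorem~\ref{thm:main}}

\subsection{The maximal inequality}

\emph{Step 1: the dual estimate for all scales.}
Let $1<p<\infty$, and let $(g_k)$ be a test sequence of mass $t$. We claim that
\begin{equation}\label{eq:dual}
 Z:=\sum_{k\geq0}A_{2^k}^*g_k\qquad\text{satisfies}\qquad
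 \|Z\|_{p'}\lesssim_pt^{1/p'}.
\end{equation}
Fix a power of two $r\geq4$ with $r>p'$. Given $\lambda\geq2$, put
\[
 R=\lceil\lambda^{r/\delta}\rceil,\qquad n=\lceil5\log_2(2\cdot R!)\rceil,
\]
so that $\log n\lesssim_r\log\lambda$. Write $Z=Z'+Z''$, where
\[
 Z'=\sum_{k\leq n}A_{2^k}^*g_k+\sum_{k>n}M_{R,2^k}^*g_k,\qquad
 Z''=\sum_{k>n}(A_{2^k}-M_{R,2^k})^*g_k.
\]
Proposition~\ref{prop:local}, applied to $\gamma^{-1}$, bounds the first sum in
$Z'$. By Lemma~\ref{lem:dual}, the second sum is controlled by
Lemma~\ref{lem:positive} on $L_{r'}(\N)$, and $Z''$ is controlled by
Lemma~\ref{lem:tail} with $\rho=2$. We get
\[
 \|Z'\|_r\lesssim_r(\log\lambda)^{r+1}t^{1/r},\qquad
 \|Z''\|_2\lesssim\lambda^{-r/2}t^{1/2}.
\]
By subadditivity of distribution functions and Chebyshev's inequality,
\[
 \tau\big(\one_{(2\lambda,\infty)}(Z)\big)
 \leq\lambda^{-r}\|Z'\|_r^r+\lambda^{-2}\|Z''\|_2^2
 \lesssim_r\lambda^{-r}(\log\lambda)^{r(r+1)}\,t\qquad(\lambda\geq2).
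\]
Also $Z\geq0$ and $\tau(Z)=t$, so $\tau(\one_{(s,\infty)}(Z))\leq t/s$ for
$0<s\leq4$. Since $1<p'<r$, integrating these bounds against $p's^{p'-1}\,ds$
proves \eqref{eq:dual}.

\emph{Step 2: the weak and strong type inequalities.}
Let $f\in L_p(\N)_+$ and $\lambda>0$. Following Cuculescu, put $h_{-1}=1$ and
define
\[
 g_k=\one_{(\lambda,\infty)}\big(h_{k-1}(A_{2^k}f)h_{k-1}\big),\qquad
 h_k=h_{k-1}-g_k\qquad(k\geq0).
\]
The $g_k$ are pairwise orthogonal projections of finite trace, and
\[
 \lambda\tau(g_k)\leq\tau(g_k\,A_{2^k}f),\qquad h_k(A_{2^k}f)h_k\leq\lambda.
\]
Let $t_K=\sum_{k\leq K}\tau(g_k)$. By \eqref{eq:dual},
\[
 \lambda t_K\leq\tau\Big(f\sum_{k\leq K}A_{2^k}^*g_k\Big)
 \lesssim_p\|f\|_p\,t_K^{1/p'}.
\]
Thus $t_K\lesssim_p(\|f\|_p/\lambda)^p$ for every $K$, and the projection
$h=\bigwedge_kh_k$ satisfies $\tau(1-h)\lesssim_p(\|f\|_p/\lambda)^p$. Since
$A_Nf\leq2A_{2^k}f$ for $2^{k-1}<N\leq2^k$, we also have
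$h(A_Nf)h\leq2\lambda$ for all $N$. This weak type inequality holds for every
exponent in $(1,\infty)$, so Theorem~\ref{thm:JX}(ii) gives \eqref{eq:main}.

\subsection{Bilateral almost uniform convergence}

Let $E_\theta$ be the orthogonal projection of $L_2(\N)$ onto
$\ker(\gamma-\e(\theta))$. The symbols $m_N$ converge to $S$ at rational points
and to $0$ elsewhere. Hence $A_N$ converges strongly on $L_2(\N)$ to
\[
 F=\sum_{\theta\in\mathbb Q/\Z}S(\theta)E_\theta.
\]
For $f\in L_1(\N)\cap\N$, the sequence $(A_Nf)$ is bounded in $L_1(\N)$ and in
$\N$, so it converges in $L_p(\N)$ by H\"older's inequality. By density, $A_N$
converges strongly on $L_p(\N)$ to a positive contraction, still denoted by
$F$. We show that $A_Nf\to Ff$ b.a.u.

\emph{Step 1: lacunary tails.}
Fix $1<\rho\leq2$, and consider the seminorm
\[
 \omega(x_N):=\lim_{K\to\infty}\mx{2}{(x_N)_{N\in\D_\rho,\,N\geq K}}.
\]
For rational $\theta$, the elements $f\in L_2(\N)$ with
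$\omega(W_{\theta,N}f-E_\theta f)=0$ form a closed subspace, by
Lemma~\ref{lem:multi}. This subspace contains the kernel of
$\gamma-\e(\theta)$, on which $W_{\theta,N}$ is the identity. It also contains
the range of $\gamma-\e(\theta)$, since there $E_\theta f=0$ and
$\|W_{\theta,N}f\|_2=O_f(1/N)$ by \eqref{eq:eigen}. So it is all of $L_2(\N)$.

Put $F_R=\sum_{\theta\in\GG_{R!}}S(\theta)E_\theta$. We have just shown that
$\omega(M_{R,N}f-F_Rf)=0$, and $\|F-F_R\|_{2\to2}\lesssim R^{-\delta}$ by
\eqref{eq:gauss}. Lemma~\ref{lem:tail} therefore gives
$\omega(A_Nf-Ff)\lesssim_\rho R^{-\delta/2}\|f\|_2$. Letting $R\to\infty$, we
conclude that
\begin{equation}\label{eq:lac}
 \omega(A_Nf-Ff)=0\qquad(f\in L_2(\N)).
\end{equation}

\emph{Step 2: full tails.}
Let $f\in L_2(\N)_+$ and $\varepsilon>0$. Choose $1<\rho\leq2$ with
$(\rho^2-1)\|f\|_2\leq\varepsilon/2$. By \eqref{eq:lac}, there is $a_0\geq0$
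with $\|a_0\|_2\leq\varepsilon/8$ such that $\pm(A_Nf-Ff)\leq a_0$ for all
large $N\in\D_\rho$. Every large integer $N$ lies between consecutive elements
$N'<N''\leq\rho^2N'$ of $\D_\rho$, and then
\[
 \rho^{-2}A_{N'}f\leq A_Nf\leq\rho^2A_{N''}f.
\]
Consequently, $a=\rho^2a_0+(\rho^2-1)Ff$ satisfies
\begin{equation}\label{eq:full}
 \|a\|_2\leq\varepsilon,\qquad\pm(A_Nf-Ff)\leq a\quad\text{for all large }N.
\end{equation}

\emph{Step 3: conclusion.}
By linearity, it suffices to consider $f\in L_p(\N)_+$. Choose positive
$f_i\in L_1(\N)\cap\N$ with $\|f-f_i\|_p\leq4^{-i}$. Apply \eqref{eq:full} to
$f_i$ and \eqref{eq:main} to $f-f_i$. This gives positive elements $a_i,a_i'$
and integers $K_i$ such that
\[
 \|a_i\|_2\leq4^{-i},\qquad\|a_i'\|_p\lesssim_p4^{-i},\qquad
 \pm(A_Nf-Ff)\leq a_i+a_i'\quad(N\geq K_i).
\]
For $j\geq1$, let
\[
 g=\bigwedge_{i\geq j}
 \Big(\one_{[0,2^{-i}]}(a_i)\wedge\one_{[0,2^{-i}]}(a_i')\Big).
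\]
Chebyshev's inequality gives $\tau(1-g)\lesssim_p2^{-j}$. Moreover,
\[
 \|g(A_Nf-Ff)g\|_\infty\leq2^{1-i}\qquad(i\geq j,\ N\geq K_i).
\]
Since $j$ is arbitrary, $A_Nf\to Ff$ b.a.u., and Theorem~\ref{thm:main} is
proved. \qed

\end{document}
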